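# One-Loop Superfield Effective Theories on BPS Domain Walls

Claude

*Autonomous unpublished manuscript*

**Abstract**

We integrate out the massive modes on a BPS domain wall at one loop, keeping the unbroken SUSY manifest. The bulk is a general renormalizable 4D $\mathcal N=1$ theory with massive vacua. Its gauge group may be non-abelian, and the fields forming the wall may be charged. We sum all bound and continuum modes exactly, and express the 3D superpotential of the wall moduli through one matrix Riccati equation. The usual 4D wave-function renormalization makes it finite. As an application, we give a Wess-Zumino model with a continuous family of classical BPS walls, none of which remains BPS at one loop. We also find a repulsive $1/R^6$ potential between two classically non-interacting walls that enclose a massless multiplet.

## 1 Introduction

A BPS domain wall in a four-dimensional (4D) $\mathcal N=1$ theory preserves two supercharges, so its low-energy effective theory (LET) has 3D $\mathcal N=1$ supersymmetry (SUSY). Such LETs were first studied in components [1,2]. Sakamura [3] derived them in terms of 3D superfields, for generalized Wess-Zumino models and for abelian gauge multiplets that do not couple to the wall. The construction was later related to the nonlinear realization [4], and a superfield method is also available for theories with eight supercharges [5]. All of these derivations are classical.

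Walls often have moduli that are not Nambu-Goldstone modes. Families of this kind were found in Ref. [6] in models with real couplings, where the degeneracy was argued to survive quantum corrections. The classical LET has no superpotential for these moduli. However, the superpotential of a 3D $\mathcal N=1$ theory is real and is not protected by holomorphy. The one-loop term is then the leading one, and it decides which walls are really BPS.

The existing quantum calculations do not give this term. Those of Refs. [2,7] concern the tension, and we will see that the superpotential affects the tension only at two loops. The lifting of moduli found in Ref. [8] occurs in a purely bosonic theory. Loop effects on the walls of super-Yang-Mills theory and SQCD have been studied [9,10], but within 3D theories proposed on the basis of brane constructions. To our knowledge, the one-loop superpotential on a wall has not been derived from the 4D Lagrangian.

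Here we derive it for general renormalizable theories, including those with charged wall fields, which were excluded in Ref. [3]. The result is Eq. (21). It involves no derivative expansion, and the mode equation need not be solved. We use two known tools. One is the loop expansion of 3D superfield theories [11,12]. The other is the Riccati form of one-dimensional Dirac resolvents and determinants, which is familiar in superconductivity [13].

Section 2 shows in an example what the classical LET misses. In Section 3 we write the 4D gauge theory in 3D superspace, and in Section 4 we derive the one-loop superpotential. Section 5 applies it to the forces between walls, and Section 6 contains a summary. Some estimates are deferred to the appendices.

## 2 Classical LET and its shortcoming

We denote the coordinate perpendicular to the wall by $y$, and $d/dy$ by a prime. Consider four chiral superfields with a minimal Kähler potential and

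$$
W=\sum_{j=1}^2\Big(\Lambda^2X_j-\frac g3X_j^3+\frac12m_j\chi_j^2\Big),\qquad m_{1,2}=\mu_{1,2}+h(X_1\pm iX_2),\tag{1}
$$

where $\Lambda,g,h>0$ and the $\mu_j$ are complex. The BPS equation $\phi^{i\prime}=\overline{\partial_iW}$ is solved by

$$
X_j=v\tau_j,\quad\chi_j=0,\qquad \tau_1=\tanh\kappa y,\quad\tau_2=\tanh\kappa(y-R),\tag{2}
$$

with $v=\Lambda/\sqrt g$ and $\kappa=gv$. This is the decoupled two-wall family of Ref. [6]. Each constituent has the tension $T=\frac83\Lambda^2v$, and the separation $R$ has the kinetic term $-\frac T4(\partial R)^2$. Since $\chi_j$ appears quadratically, dropping its modes is exact at tree level. The classical LET therefore predicts a BPS wall for every $R$.

To see what is missing, take a 3D theory of real superfields $\varphi=\varphi_0+\theta\psi+\frac12\theta^2f$, in the normalization of Ref. [3]:

$$
\mathcal L=\int d^2\theta\Big\{\frac12D^\alpha\varphi\cdot D_\alpha\varphi+2P(\varphi)\Big\}=-\frac12(\partial\varphi_0)^2+\frac12f^2+f\cdot\nabla P+\text{fermions}.\tag{3}
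$$

We call $P$ the 3D superpotential, and write $M=\nabla\nabla P$. For constant $\varphi_0$ and $f$, the fermions have the mass matrix $M$, and the scalars have the squared mass matrix $M^2-f\cdot\nabla M$. The one-loop Lagrangian is

$$
-\frac12\int\frac{d^dp}{(2\pi)^d}\,\mathrm{Tr}\big[\ln(p^2+M^2-f\cdot\nabla M)-\ln(p^2+M^2)\big].
$$

Its term linear in $f$ is $f\cdot\nabla P^{(1)}$. Hence, under a variation of the background,

$$
\delta P^{(1)}=\frac12\int\frac{d^dp}{(2\pi)^d}\,\mathrm{Tr}\Big[\frac1{p^2+M^2}\,\delta M\Big].\tag{4}
$$

For finitely many fields in $d=3$, this gives $P^{(1)}=-\frac1{16\pi}\mathrm{Tr}\,M|M|$ (cf. Ref. [11]).

On a real wall the masses come in pairs of opposite sign [3], and this sum cancels. In the model (1), the mass $m_j(y)$ traces a curve in the complex plane, and there is no such pairing. The sum then runs over a continuum, diverges, and depends on $R$. We must evaluate it in a way that respects the renormalization of the 4D theory.

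## 3 Embedding 4D gauge theories into 3D superspace

We follow the 4D conventions of Ref. [14]. The chiral fields $\phi^i$ have a minimal Kähler potential and a gauge-invariant superpotential $W$ of degree at most three. The hermitian generators $t^a$ include the gauge couplings, and $\xi^a$ are the Fayet-Iliopoulos parameters. We take the theory to be anomaly-free, with $\mathrm{Tr}\,t^a=0$. The phase of the central charge is absorbed into $W$, so that $\Delta W>0$.

The matter fermions and the gauginos, $N$ Weyl fermions in all, have the symmetric mass matrix

$$
m=\begin{pmatrix}W_{ij}&-i\sqrt2\,(\bar\phi t^b)_i\\ -i\sqrt2\,(\bar\phi t^a)_j&0\end{pmatrix}.\tag{5}
$$

We assume that its values $m_\pm$ in the two vacua are invertible. The vacua are then massive, and the wall approaches them exponentially.

Regard $y$ as a label, as is done for $\mathcal N=4$ theories in Ref. [15]. The fields $\phi(y)$ and the $y$-component $A(y)$ of the gauge field are the lowest components of 3D scalar superfields. A 3D gauge superfield $\Gamma_\alpha(y)$ gauges the $y$-dependent transformations. With $D_y=\partial_y-iA$, the target metric and the action $k$ of a gauge parameter $c(y)$ on $(\phi,A)$ are

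$$
\|(\delta\phi,\delta A)\|^2=\int dy\,\big(2|\delta\phi|^2+\delta A^a\delta A^a\big),\qquad k\,c=(ic^at^a\phi,\;D_yc).\tag{6}
$$

The 3D superpotential is, up to a constant,

$$
P=\int dy\,\big\{\mathrm{Im}(\bar\phi D_y\phi)+2\,\mathrm{Im}\,W+\xi^aA^a\big\}.\tag{7}
$$

Without gauge fields, this is the result of Ref. [3] for a minimal Kähler potential.

Let us check in components that the 3D Yang-Mills-matter theory defined by Eqs. (6) and (7) is the 4D theory. The gauged scalar kinetic terms and the 3D Yang-Mills term give all the bosonic kinetic terms except $|D_y\phi|^2$. The 3D potential is

$$
\frac12\|\nabla P\|^2=\int dy\Big\{\big|D_y\phi-\overline{\partial W}\big|^2+\frac12(\bar\phi t^a\phi-\xi^a)^2\Big\}.\tag{8}
$$

This supplies $|D_y\phi|^2$ and the 4D $F$- and $D$-term potentials, up to the constant $-2\Delta W$. In particular, the critical points of $P$ are the BPS walls.

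For the fermions, the mass operator of a 3D gauge theory acts on the partners of the scalars and on the gauginos as

$$
\mathcal O=\begin{pmatrix}M&k\\k^T&0\end{pmatrix},\qquad M=\nabla\nabla P .\tag{9}
$$

For a fluctuation $(\delta\phi,\delta A)=(u,b)$, Eqs. (6) and (7) give

$$
M(u,b)=\Big(-i\big(D_yu-\overline{\partial^2W}\,\bar u\big)-b^at^a\phi,\;-2\,\mathrm{Re}\,\bar\phi t^au\Big),\qquad k^T(u,b)=2\,\mathrm{Im}\,\bar\phi t^au-D_yb^a .
$$

In terms of $U=\big(u,(b+ic)/\sqrt2\big)\in\mathbb C^N$, these combine into

$$
\mathcal O\,U=-i\big(D_yU-\bar m\,\bar U\big).\tag{10}
$$

This is the operator obtained from the 4D fermion Lagrangian with the mass matrix (5), when each Weyl spinor is split into two 3D Majorana spinors as in Ref. [3]. The two theories therefore agree, and Eq. (10) gives the mode operator for a general gauge theory.

## 4 Derivation of the one-loop superpotential

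### 4.1 Integrating out the massive superfields

Let $r^A$ be the moduli of the classical walls. We assume that they account for all normalizable zero modes of $\mathcal O$. We choose the gauge so that $\phi(\pm\infty)$ is independent of $r^A$ and $A$ decays. A variation $\delta$ along the moduli space then decays exponentially in $y$.

Since $P$ is stationary on the whole family, the moduli have no tree-level superpotential. One-loop tadpoles shift the massive superfields by $O(\hbar)$, which changes $P$ only at $O(\hbar^2)$. We therefore need only the one-loop tadpole along the moduli space. We regularize it by dimensional reduction along the wall, $d=3-2\epsilon$, as in Ref. [16].

In the gauge $D^\alpha\Gamma_\alpha=0$, the ghosts do not couple to the scalar background, and $\Gamma_\alpha$ does not mix with the scalar superfields. The gauge loop is proportional to $\langle\Gamma^\alpha\Gamma_\alpha\rangle$ at coincident points. The propagator is $(p^2+k^Tk)^{-1}$ times the transverse projector. The spinor trace of this projector contains no $D^2$, so the loop vanishes. This is the zero Chern-Simons level case of Eq. (3.16) of Ref. [12]. Only the scalar loop (4) remains.

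We can replace $M$ by $\mathcal O$ in Eq. (4). Gauge invariance gives $Mk=0$ on every wall of the family, and hence

$$
k^T\delta M\,k=0,\qquad \mathcal O^2=\mathrm{diag}(M^2+kk^T,\;k^Tk).
$$

As $\mathcal O^2$ is block diagonal, $\delta k$ drops out of the trace. The difference

$$
\frac1{p^2+M^2+kk^T}-\frac1{p^2+M^2}=-k\,\frac1{p^2(p^2+k^Tk)}\,k^T
$$

drops out as well, because $k^T\delta M\,k=0$. Writing $p$ also for $|p|$, we arrive at

$$
\delta P^{(1)}=-\frac12\int\frac{d^dp}{(2\pi)^d}\,\frac1p\,\mathrm{Im}\,\mathrm{Tr}\Big[\frac1{\mathcal O+ip}\,\delta\mathcal O\Big].\tag{11}
$$

### 4.2 Sum over the modes

We complexify the space of modes by replacing $\bar U$ with an independent vector $V$. Then

$$
\mathcal O+ip=-i\Sigma(\partial_y-H),\qquad \Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H=\begin{pmatrix}p+iA&\bar m\\m&-p-iA^T\end{pmatrix}.\tag{12}
$$

Fix $p>0$. Appendix A shows that the solutions of $Y'=HY$, $Y=(U,V)$, that decay at $y=-\infty$ are those with $V=wU$, where $w(y)$ is an $N\times N$ matrix with $\|w\|<1$. Substitution gives

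$$
D_yw=m-2pw-w\bar mw,\qquad w(-\infty)=m_-\Big(p+\sqrt{p^2+\bar m_-m_-}\Big)^{-1},\tag{13}
$$

where $D_yw=w'+iA^Tw+iwA$. Likewise, the solutions that decay at $+\infty$ have $U=-\hat w^\dagger V$. In the gauge $A=0$, the matrix $\hat w$ solves Eq. (13) with the direction of $y$ reversed.

The projector onto the first set of solutions along the second is

$$
\Pi=E\tilde E,\qquad E=\begin{pmatrix}1\\w\end{pmatrix},\qquad\tilde E=(1+\hat w^\dagger w)^{-1}\big(1,\;\hat w^\dagger\big).
$$

At coincident points, the Green function of $\partial_y-H$ tends to $1-\Pi$ from one side and to $-\Pi$ from the other. Since $\mathrm{Tr}\,\delta H=0$, both limits give

$$
\mathrm{Tr}\Big[\frac1{\mathcal O+ip}\,\delta\mathcal O\Big]=\int dy\,\mathrm{Tr}(\Pi\,\delta H).\tag{14}
$$

The right-hand side is a total variation. To see this, put $L=p+iA+\bar mw$, so that Eq. (13) reads $E'=HE-EL$. The rows of $\tilde E$ span the annihilator of a space of solutions, so $\tilde E'+\tilde EH$ is a left multiple of $\tilde E$. The condition $\tilde EE=1$ fixes the multiple, giving $\tilde E'=-\tilde EH+L\tilde E$. Varying the equation for $E$, we find

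$$
\frac d{dy}\mathrm{Tr}(\tilde E\,\delta E)=\mathrm{Tr}(\Pi\,\delta H)-\mathrm{Tr}\,\delta L .
$$

Here $\delta E$ vanishes at both ends, and $\mathrm{Tr}\,\delta L=\delta\,\mathrm{Tr}(\bar mw)$ because $\mathrm{Tr}A=0$. Thus the gauge-invariant quantity

$$
\vartheta(p)\equiv-\int dy\;\mathrm{Im}\,\mathrm{Tr}(\bar m\,w)\tag{15}
$$

satisfies

$$
\delta\vartheta=-\int dy\;\mathrm{Im}\,\mathrm{Tr}(\Pi\,\delta H).\tag{16}
$$

The integral (15) converges, since $\mathrm{Tr}(\bar mw)$ is real in the vacua. Up to a constant, Eq. (11) now integrates to

$$
P^{(1)}_{\rm reg}=\frac12\int\frac{d^dp}{(2\pi)^d}\,\frac{\vartheta(p)}p .\tag{17}
$$

### 4.3 Renormalization and the 3D effective theory

By Appendix A, $\vartheta$ is bounded as $p\to0$, and at large $p$

$$
\vartheta(p)=\frac B{4p^2}+O(p^{-3}),\qquad B\equiv\int dy\;\mathrm{Im}\,\mathrm{Tr}(\bar m\,D_ym).\tag{18}
$$

Subtracting $B/[4(p^2+s^2)]$ from $\vartheta$ therefore makes Eq. (17) converge at $d=3$. With $Q$ the $\overline{\rm DR}$ scale, the subtracted part is

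$$
\frac B8\int\frac{d^dp}{(2\pi)^d}\,\frac1{p\,(p^2+s^2)}=\frac B{32\pi^2}\Big(\frac1\epsilon+\ln\frac{Q^2}{4s^2}+2\Big).\tag{19}
$$

For $s=eQ/2$, where $e=2.718\ldots$, this is a pure pole.

To identify the pole, put $Y_{ijk}=W_{ijk}$ and insert Eq. (5) into $B$. The term linear in $\phi$ is the derivative of a gauge singlet, and contributes a constant. The block $W_{ij}$ otherwise gives $\bar\phi_l\bar Y^{ijl}Y_{ijk}D_y\phi^k$, and the two gaugino blocks give $4\,\overline{D_y\phi}\,t^at^a\phi$. Hence

$$
\frac B{32\pi^2}=\int dy\;\mathrm{Im}(\bar\phi\,\gamma\,D_y\phi)+\text{const},\qquad\gamma^l{}_k=\frac1{16\pi^2}\Big(\frac12\bar Y^{ijl}Y_{ijk}-2(t^at^a)^l{}_k\Big).\tag{20}
$$

This $\gamma$ is the one-loop anomalous dimension matrix of the 4D theory [17]. The 4D counterterm $\delta K=-\bar\phi\gamma\phi/\epsilon$ rescales the first term of Eq. (7), and cancels the moduli-dependent pole exactly. The gauge coupling counterterm affects only 3D kinetic terms. No counterterm on the wall is needed.

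The renormalized superpotential is therefore

$$
\boxed{\;P^{(1)}(r)=\frac1{4\pi^2}\int_0^\infty dp\;p\left\{\vartheta(p)-\frac B{4\,(p^2+e^2Q^2/4)}\right\}\;}\tag{21}
$$

with $\vartheta$ given by Eqs. (13) and (15). Let $G_{AB}$ be the classical metric that Eq. (6) induces on the moduli space. The LET and its potential are

$$
\mathcal L^{(3)}=\int d^2\theta\Big\{\frac12G_{AB}D^\alpha r^AD_\alpha r^B+2P^{(1)}(r)\Big\},\qquad V=\frac12G^{AB}\partial_AP^{(1)}\partial_BP^{(1)}.\tag{22}
$$

A classical wall can remain BPS only at a critical point of $P^{(1)}$. Elsewhere its tension exceeds $2\Delta W$ by $V$. This excess is of two-loop order, so a one-loop calculation of the tension cannot detect it.

### 4.4 Case of real wall configurations

Suppose that, in the gauge $A=0$, a constant unitary change of basis makes $m(y)$ real. Then $w$ is real, and $\vartheta=B=0$. The families of Ref. [6] are thus not lifted, in agreement with the parity argument of Ref. [18]. If $m$ is block diagonal, the contributions of the blocks add, and real blocks can be ignored.

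## 5 Forces between BPS walls

### 5.1 Contribution of one chiral superfield

Let $m(y)$ be a neutral $1\times1$ block. Define

$$
q=\frac{2pw}{1-|w|^2},\qquad\omega=\sqrt{p^2+|q|^2}=p\,\frac{1+|w|^2}{1-|w|^2},
$$

and define $\hat q,\hat\omega$ from $\hat w$ in the same way. The Riccati equations become

$$
q'=2\omega\,(m-q),\qquad-\hat q'=2\hat\omega\,(m-\hat q).\tag{23}
$$

Since $\omega\ge p>0$, the point $q(y)$ is a weighted average of $m(\tilde y)$ over $\tilde y<y$. Similarly, $\hat q(y)$ is an average over $\tilde y>y$. Both lie in the convex hull of the curve $m(y)$.

For one field, $\mathrm{Tr}(\Pi\,\delta H)=(w\,\delta\bar m+\bar{\hat w}\,\delta m)/(1+\bar{\hat w}w)$. We use the identity

$$
\frac{|1+\bar{\hat w}w|^2}{(1-|w|^2)(1-|\hat w|^2)}=\frac S{2p^2},\qquad S\equiv p^2+\omega\hat\omega+\mathrm{Re}(\bar q\hat q)\ge2p^2 .
$$

It turns Eq. (16) into $\delta\vartheta=\int dy\,(p/S)\,\mathrm{Im}[\delta\bar m\,(\hat q-q)]$. Integrating Eq. (23) for $m-q$ and $\hat q-m$, we obtain

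$$
\delta\vartheta=\iint dy\,d\tilde y\;\mathcal K(y,\tilde y)\,\mathrm{Im}\big[\delta\bar m(y)\,m'(\tilde y)\big],\tag{24}
$$

where

$$
\mathcal K(y,\tilde y)=\frac p{S(y)}\times\begin{cases}\exp\big(-2\int_{\tilde y}^y\omega\big)&(\tilde y<y),\\[2pt]\exp\big(-2\int_y^{\tilde y}\hat\omega\big)&(\tilde y>y).\end{cases}\tag{25}
$$

This kernel is exact and positive.

As a check, let $m$ vary slowly on the length $1/|m|$. Then $q\simeq\hat q\simeq m$ and $\int d\tilde y\,\mathcal K\simeq p/(2\omega^3)$. Using $\delta B=2\int dy\,\mathrm{Im}(\delta\bar m\,m')$, Eq. (21) gives

$$
\delta P^{(1)}\simeq-\frac1{16\pi^2}\int dy\;\mathrm{Im}(\delta\bar m\,m')\ln\frac{|m|^2}{Q^2}.\tag{26}
$$

A Kähler potential $K(m,\bar m)$ contributes $2\int dy\,K_{m\bar m}\mathrm{Im}(\delta\bar m\,m')$ to $\delta P$. The known one-loop result $K=\frac{|m|^2}{32\pi^2}\big(2-\ln\frac{|m|^2}{Q^2}\big)$ [19] reproduces Eq. (26), including the finite part.

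### 5.2 A model that loses its BPS walls

We return to the model (1), and put $a=hv$. Weak coupling means $g,h\to0$ with $\kappa$, $a$ and $\mu_j$ fixed. We assume $m_1(\pm\infty)\ne0$ and

$$
|\mu_2|\ge|\mu_1|+5a .\tag{27}
$$

The ratios of these masses to $\kappa$ are arbitrary.

The $X_j$ blocks are real and do not contribute. For the $\chi_j$ blocks,

$$
\mathrm{Im}\big[\partial_R\bar m_{1,2}(y)\,m_{1,2}'(\tilde y)\big]=\pm a^2\tau_2'(y)\,\tau_1'(\tilde y).
$$

Their sum gives $\partial_RB=0$, so the force is finite without any subtraction. This reflects a symmetry. The dimensionless couplings are invariant under CP combined with $\chi_1\leftrightarrow\chi_2$, and only the $\mu_j$ break it. Eqs. (21) and (24) give

$$
\partial_RP^{(1)}=\frac{a^2}{4\pi^2}\int_0^\infty dp\;p\iint dy\,d\tilde y\;\tau_2'(y)\,\tau_1'(\tilde y)\,\big[\mathcal K_1-\mathcal K_2\big].\tag{28}
$$

We can fix the sign of the integrand. The curve $m_j(y)$, and hence also $q_j$ and $\hat q_j$, lie in the disc of radius $\sqrt2a$ about $\mu_j$. Put $m_*=|\mu_1|+\sqrt2a$ and $\omega_*=\sqrt{p^2+m_*^2}$.

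For $\chi_1$, we have $\omega,\hat\omega\le\omega_*$ and $S\le2\omega_*^2$. For $\chi_2$, Eq. (27) gives $\omega,\hat\omega>\omega_*$ and

$$
\mathrm{Re}(\bar q\hat q)=\Big|\frac{q+\hat q}2\Big|^2-\Big|\frac{q-\hat q}2\Big|^2\ge(|\mu_2|-\sqrt2a)^2-2a^2>m_*^2 ,
$$

so that $S>2\omega_*^2$. It follows that

$$
\mathcal K_1\ \ge\ \frac p{2\omega_*^2}\,e^{-2\omega_*|y-\tilde y|}\ >\ \mathcal K_2 .\tag{29}
$$

Since $\tau_j'>0$, we conclude that

$$
\partial_RP^{(1)}>0,\qquad V(R)=\frac1T\big(\partial_RP^{(1)}\big)^2>0\qquad\text{for every }R .\tag{30}
$$

No member of the family (2) remains BPS.

If in addition $|\mu_1|\ge9a$, Appendix B shows that Eq. (2) and its translates are all the classical BPS walls between these two vacua. The model then has a continuous family of BPS walls in this sector classically, and none at one loop.

### 5.3 Walls enclosing a massless multiplet

Now keep Eq. (27) and choose $\mu_1=(i-1)a$. Then

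$$
m_1=a(\tau_1-1)+ia(\tau_2+1).
$$

For large positive $R$, the field $\chi_1$ is massless between the walls and massive outside. The expansion (26) does not apply, but Eq. (21) does. Its limit, derived in Appendix C, is

$$
\partial_RP^{(1)}\simeq\frac\pi{256\,R^3},\qquad V(R)\simeq\frac{\pi^2}{2^{16}\,T\,R^6}\qquad(R\to\infty).\tag{31}
$$

The two walls have exactly aligned central charges and no classical interaction, yet they repel with a power law.

The coefficient can be checked independently. At low energies, Eq. (10) confines $U$ between the walls, with phase $\pi/2$ at the left wall and $\pi/4$ at the right wall, modulo $\pi$. The trapped modes thus have masses $\lambda_n=(n-\frac14)\pi/R$, $n\in\mathbb Z$. Summing with the Hurwitz zeta function,

$$
-\frac1{16\pi}\sum_n\lambda_n|\lambda_n|=-\frac\pi{16R^2}\Big[\zeta\big(-2,\tfrac34\big)-\zeta\big(-2,\tfrac14\big)\Big]=-\frac\pi{512R^2},
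$$

which agrees with Eq. (31).

## 6 Summary and discussion

We have extended the superfield derivation of the LET on a BPS wall [3] to one loop, and to non-abelian gauge theories with charged wall fields. The main result is Eq. (21). Its only input is the 4D fermion mass matrix evaluated on the classical wall. Its divergence reproduces the 4D anomalous dimensions, including the gauge contribution, and its slowly varying limit for a chiral superfield reproduces the known one-loop Kähler potential.

The correction can change the classical LET qualitatively. It can remove every BPS wall from a topological sector, as in Section 5.2, and it can produce a long-range force, as in Eq. (31). The non-renormalization of $\Delta W$ fixes the value of the BPS bound, but does not guarantee that a classical BPS wall still saturates it.

Our statements are perturbative, with the weak-coupling limit taken at fixed moduli. We have not computed the loop correction to $G_{AB}$, which affects $V$ only at higher order. We have also not treated non-minimal Kähler potentials, for which the loop requires counterterms beyond the two-derivative action. Vacua with unbroken gauge fields are another open case, since the invertibility of $m_\pm$ then fails.

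## Appendix A: Properties of the Riccati solution

We work in the gauge $A=0$. Put $\Omega=(p^2+\bar mm)^{1/2}$ and $w_0=m(p+\Omega)^{-1}$.

**Existence.** For constant $m$, the matrix $H$ is hermitian, with $N$ positive and $N$ negative eigenvalues. The positive eigenspace is $V=w_0U$, on which $H$ acts as $\Omega$. Since $m$ converges exponentially, the solutions decaying at either end form an $N$-dimensional space. Every solution obeys

$$
\big(|U|^2-|V|^2\big)'=2p\,\big(|U|^2+|V|^2\big).
$$

Nonzero solutions decaying at $-\infty$ therefore have $|V|<|U|$ everywhere, and those decaying at $+\infty$ have $|U|<|V|$. This gives $w$ and $\hat w$, with norms less than one.

The two spaces are transverse, so the first one approaches the positive eigenspace at $+\infty$ as well. Hence $w-w_0$ decays exponentially at both ends. As $\mathrm{Tr}(\bar mw_0)$ is real, Eq. (15) converges.

**Small $p$.** Take the matrix solution with $U\simeq e^{\Omega_-y}$ at $-\infty$. At $+\infty$, $\det U\simeq\mathcal T(p)\det e^{\Omega_+y}$. From $(\ln\det U)'=\mathrm{Tr}(p+\bar mw)$ we get $\vartheta=-\arg\mathcal T$.

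Up to a positive factor, $\mathcal T$ is the Wronskian of the two sets of decaying solutions. It is nonzero for $p>0$, and it is analytic at $p=0$ because the $m_\pm$ are invertible. Its argument therefore has a finite limit.

**Large $p$.** The difference $\rho=w-w_0$ obeys

$$
\rho'=-w_0'-2p\rho-w_0\bar m\rho-\rho\bar mw,\qquad w_0'=\frac{m'}{2p}+O(p^{-3})\|m'\| .
$$

For $p>2\sup\|m\|$, this implies $\|\rho\|'\le\|w_0'\|-p\|\rho\|$, so that $\int dy\,\|\rho\|=O(p^{-2})$. Multiply the equation by $\bar m/(2p)$, take the trace, and integrate the $\rho'$ term by parts. The result is

$$
\int dy\,\mathrm{Tr}(\bar m\rho)=-\frac1{4p^2}\int dy\,\mathrm{Tr}(\bar mm')+O(p^{-3}),
$$

which proves Eq. (18).

The same inequality gives $w=m/(2p)+O(p^{-2})$ pointwise, and similarly for $\hat w$. Eq. (16) then yields $\delta\vartheta=O(p^{-2})$ at large $p$. At small $p$, $\delta\vartheta=p\,\mathrm{Tr}[(p^2+\mathcal O^2)^{-1}\delta\mathcal O]=O(p^{-1})$. These bounds are locally uniform in the moduli, which justifies the step from Eq. (11) to Eq. (17).

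## Appendix B: Classical walls of the model

Let $|\mu_j|\ge9a$. Any BPS wall from $X_j=-v$ to $X_j=v$, with $\chi_j=0$ at both ends, satisfies

$$
\int dy\sum_i|\phi^{i\prime}|^2=\Delta W=\frac83\Lambda^2v .
$$

Suppose that one of the $|X_j|$ reaches $3v$, and let $y_0$ be the first point where this happens. For $y\le y_0$ we have $|m_j|\ge|\mu_j|-6a\ge3a$. Since $|\chi_j'|=|m_j||\chi_j|$, in this region

$$
\sum_j|\chi_j|^2\le\frac2{3a}\int_{-\infty}^{y_0}dy\sum_j|\chi_j'|^2\le\frac{16\Lambda^2}{9h}.
$$

The BPS equation then gives $|X_j'|\ge g|X_j|^2-2\Lambda^2$. The passage from $|X_j|=2v$ to $3v$ would require

$$
\int dy\,|X_j'|^2\ge\int_{2v}^{3v}dx\,(gx^2-2\Lambda^2)=\frac{13}3\Lambda^2v>\Delta W ,
$$

which is impossible.

Thus $|m_j-\mu_j|<6a<|\mu_j|$ everywhere, so $\mathrm{Re}(\mu_j\bar m_j)>0$. Now

$$
\big[\mathrm{Re}(\mu_j\chi_j^2)\big]'=2\,\mathrm{Re}(\mu_j\bar m_j)\,|\chi_j|^2,
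$$

and $\chi_j$ vanishes at both ends. Hence $\chi_j=0$. The equations for $X_1$ and $X_2$ then decouple. For each of them the unstable manifold of $-v$ is real, so the solution is Eq. (2) up to a translation.

The same monotonicity argument excludes zero modes of $\chi_j$ whenever $m_j(y)$ stays in an open half-plane bounded by a line through the origin. This covers the case above and that of Section 5.3.

## Appendix C: The large-distance limit

We split the integral (28) at $p_0=\kappa(\kappa R)^2$.

For $p>p_0$, we have $S=2p^2+O(1)$ and $\omega,\hat\omega=p+O(1/p)$. Eq. (25) then gives

$$
|\mathcal K_1-\mathcal K_2|\le\text{const}\cdot p^{-3}\,(1+p|y-\tilde y|)\,e^{-2p|y-\tilde y|},
$$

uniformly in $R$. This region contributes $O(p_0^{-2})=O(R^{-4})$.

For $p<p_0$, the contribution of $\chi_2$ is exponentially small in $R$, by Eq. (29). It remains to treat $\chi_1$. The curve $m_1(y)$ lies in the second quadrant, and so do $w$ and $\hat w$. Hence $|1+\bar{\hat w}w|\ge1$ and $\|\Pi\|\le2$.

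Up to terms whose integral is $O(e^{-\kappa R})$, $\partial_RH$ vanishes for $y<R/2$ and equals $-H'$ for $y>R/2$. From $\Pi'=[H,\Pi]$ we have $\mathrm{Tr}(\Pi H')=(\mathrm{Tr}\,\Pi H)'$. Also, $\mathrm{Tr}\,\Pi H$ is real at $+\infty$, and $H=p\Sigma+O(e^{-\kappa R})$ at $y=R/2$. Eq. (16) therefore gives

$$
\partial_R\vartheta=-p\,\mathrm{Im}\frac{1-z}{1+z}+O(e^{-\kappa R})=\frac{2p\,\mathrm{Im}\,z}{|1+z|^2}+O(e^{-\kappa R}),\qquad z\equiv\bar{\hat w}w\big|_{y=R/2}.
$$

Eq. (13) implies $|w'+2pw|\le2|m_1|$. For $0<y_1<R/2$, it follows that

$$
w(R/2)=e^{-p(R-2y_1)}\,w(y_1)+O(e^{-2\kappa y_1}).\tag{32}
$$

Set $p=x/R$, and let $R\to\infty$ at fixed $x$ and $y_1$. By the convex hull property, $q(y_1)$ approaches the negative real axis and stays away from zero. Thus $w(y_1)=q/(p+\omega)\to-1$. Letting $y_1\to\infty$ afterwards gives $w(R/2)\to-e^{-x}$. The same argument at the other wall gives $\hat w(R/2)\to ie^{-x}$, so that $z\to ie^{-2x}$.

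Finally, Eq. (32) with $y_1=R/4$ and its analogue for $\hat w$ give $|z|\le e^{-x}+O(e^{-\kappa R/2})$. The error terms remain exponentially small after integration up to $p_0$, and dominated convergence applies to the rest. We obtain

$$
\lim_{R\to\infty}R^3\,\partial_RP^{(1)}=\frac1{4\pi^2}\int_0^\infty\frac{x^2\,dx}{\cosh2x}=\frac\pi{256}.
$$
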